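\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}

\title[The Euler-alignment system]{Global regularity and blow-up for the compressible Euler system with singular velocity alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Euler-alignment system on the torus, with pressure $\rho^\gamma$ and singular alignment of order $2\alpha$. Global classical solutions have been constructed near constant states. In one dimension we remove the smallness assumption when $\frac34<\alpha<1$ and $\gamma\ge 4\alpha(\alpha+1)/(4\alpha^2-1)$: all smooth data with positive density give global solutions, which flock exponentially fast. For $0<\alpha<\frac12$ we show that smallness cannot be removed, in any dimension and for any $\gamma\ge1$.
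\end{abstract}

\maketitle

\noindent{\tiny AMS SUBJECT CLASSIFICATIONS:} 35Q35, 35B44, 35B65, 35R11.

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\label{eq1}\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla p(\rho)=\rho\,\cA_\rho u,\label{eq2}
\end{align}
on $\T^N=\R^N/\mathbb Z^N$, with data $(\rho_0,u_0)$ and $\rho_0>0$. The pressure is $p=\rho^\gamma$ with $\gamma\ge1$. The alignment operator is
\[
\cA_fg(x)=\mathrm{p.v.}\int_{\R^N}\phi_{2\alpha}(z)f(x+z)\big(g(x+z)-g(x)\big)\dd z=g\cL^{2\alpha}f-\cL^{2\alpha}(fg),\qquad 0<\alpha<1,
\]
where $\cL=(-\Delta)^{1/2}$ and $\phi_\theta(z)=c_\theta|z|^{-N-\theta}$ is the kernel of $\cL^\theta$. The system is a hydrodynamic version of the Cucker-Smale flocking model.

Without pressure, the one-dimensional problem is globally regular for every $\alpha\in(0,1)$, by Do, Kiselev, Ryzhik and Tan \cite{DKRT} and Shvydkoy and Tadmor \cite{ST}. The proofs rest on a transported quantity found in \cite{CCTT}. See \cite{TX} for unidirectional flows in higher dimensions. The pressure destroys this transport structure.

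With pressure, Chen, Tan and Tong \cite{CTT} proved global existence and exponential flocking on $\T^N$ for data that are small in $H^s$, $s>\frac N2+\max\{1,2\alpha\}$. The small data theory was then extended to $\R^N$ without damping, in critical Besov spaces for $\alpha>\frac12$ \cite{BMTX} and in Sobolev spaces for $\alpha\le\frac12$ \cite{BTX}. For $N\ge2$ and $\alpha\le\frac12$, Choi and Jung \cite{CJ} recently lowered the index to $s>\frac N2+1-2\alpha$.

For large data, the closest work is that of Constantin, Drivas and Shvydkoy \cite{CDS}. They showed for $N=1$ and $\alpha>\frac56$ that a solution stays smooth \emph{provided that} its density stays away from zero. To exclude vacuum they add a local viscosity to the equation. The formal limit $\alpha\to1$ is the Navier-Stokes system with viscosity $\rho^2$, where Burtea and Haspot \cite{BH} excluded vacuum for $\gamma\ge2$ by a pointwise argument. For \eqref{eq1}-\eqref{eq2} itself we know of no global regularity theorem for arbitrary data, and of no example of blow-up.

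Our aim is to provide both. First, we prove global regularity and exponential flocking for arbitrary data when $N=1$, $\alpha>\frac34$ and $\gamma$ is above an explicit threshold. The main difficulty is the lower bound on the density. We show that the effective velocity of \cite{CDS} stays H\"older continuous \emph{in the mass variable}, with exponent $1/(1+2\alpha)$, and that this is enough to exclude vacuum. Both steps use moduli of continuity in the manner of Kiselev, Nazarov and Volberg \cite{KNV}. Second, we prove blow-up for all $\alpha<\frac12$. This is the range in which the fractal Burgers equation forms shocks \cite{KNS}, and it contrasts with the pressureless case.

Section 2 contains the statements and the tools. In Section 3 we bound the density from above and estimate the velocities. Vacuum is excluded in Section 4. Section 5 treats higher norms and the long time behavior, and Section 6 the blow-up.

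Throughout, $a=2\alpha$, $b=2-a$ and $\delta_zf=f(\cdot+z)-f$. Functions on the torus are viewed as periodic functions, and $\int f\dd x$ is the integral over one period. We write $\cC^\theta=B^\theta_{\infty,\infty}$, which is the H\"older space $C^\theta$ for non-integer $\theta>0$, and $[f]_\theta$ for the H\"older seminorm. In Sections 3--5 the positive constants $c,C$ may depend on $\alpha$, $\gamma$ and the initial data, but not on time.

\section{Preliminaries and main results}

\subsection{Reformulation of the problem}
Let $N=1$. The quantities $\bar\rho=\int\rho\dd x$ and $\bar u=\bar\rho^{-1}\int\rho u\dd x$ are conserved, and after a Galilean transformation $\bar u=0$. Following \cite{CDS}, set
\begin{equation}\label{Q}
Q=\partial_x\cL^{-b}(\rho-\bar\rho)=\frac{c_a}{a}\int_0^\infty\frac{\rho(x+z)-\rho(x-z)}{z^a}\dd z,\qquad w=u+Q .
\end{equation}
Then $Q_x=-\cL^a\rho$, $\cL^bQ=\rho_x$ and $\rho-\bar\rho=-\partial_x\cL^{-a}Q$. With $D_t=\partial_t+u\partial_x$, the continuity equation gives $D_tQ=-\cA_\rho u$. Hence, with $h'(\rho)=\gamma\rho^{\gamma-2}$,
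\begin{align}
D_tu&=\cA_\rho u-h(\rho)_x,\label{ueq}\\
D_tw&=-h(\rho)_x=-h'(\rho)\cL^b(w-u).\label{weq}
\end{align}
Let $P''=h'$ and $P(\bar\rho)=P'(\bar\rho)=0$. The energy and the Bresch-Desjardins entropy \cite{BD,CDS} satisfy
\begin{equation}\label{bal}
\frac{d}{dt}\int\Big(\frac{\rho u^2}2+P(\rho)\Big)\dd x=-\cE(u),\qquad
\frac{d}{dt}\int\Big(\frac{\rho w^2}2+P(\rho)\Big)\dd x=-D,
\end{equation}
where
\begin{gather}
\cE(f)=\frac12\int\!\!\int_\R\phi_a(z)\rho(x)\rho(x+z)|\delta_zf|^2\dd z\dd x,\nonumber\\
D=\frac12\int\!\!\int_\R\phi_a(z)\,\delta_zp\,\delta_z\rho\dd z\dd x\ge c\big\|\rho^{\frac{\gamma+1}2}\big\|_{\dot H^\alpha}^2.\label{D}
\end{gather}
We denote by $E(t)$ the sum of the two integrals in \eqref{bal}. Thus $E'=-\cE(u)-D$ and $\int\rho Q^2\dd x\le4E$.

We also use the mass coordinate $y$, defined by the flow map $X(y,t)$ with
\[
X_t=u(X,t),\qquad X_y=1/\rho(X,t),\qquad X(y+\bar\rho,t)=X(y,t)+1 .
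\]

\subsection{Main results}
We take the following facts from \cite[Theorems 2.1, 2.2 and their proofs]{CTT}.

\begin{prop}\label{prop}
Let $k>\frac N2+2$ be an integer, $(\rho_0,u_0)\in H^k(\T^N)$ and $\rho_0>0$. There is a unique classical solution in $C([0,T^*),H^k)$ with $\rho>0$, where $T^*$ is the maximal time. On bounded time intervals its $H^k$ norm is controlled by the data and its $C^2$ norm, and it continues as long as the $C^2$ norm is bounded. If $\|(\rho_0-1,u_0)\|_{H^k}$ is small enough, then $T^*=\infty$.
\end{prop}

Our first result removes the smallness assumption. Define
\begin{equation}\label{gstar}
\gamma_*=\frac{4\alpha(\alpha+1)}{4\alpha^2-1}=(1+\eta)\frac a{a-1},\qquad \eta=\frac1{1+a}.
\end{equation}

\begin{thm}[Global regularity for large data]\label{thm1}
Let $N=1$, $\frac34<\alpha<1$ and $\gamma\ge\gamma_*$. Let $k\ge3$ be an integer and $(\rho_0,u_0)\in H^k(\T)$ with $\rho_0>0$. Then $T^*=\infty$, the density has a positive lower bound on $\T\times[0,\infty)$, and $(\rho,u)$ is bounded in $H^k$. For each $s<k$ there are $c,C>0$ such that
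\[
\|\rho(t)-\bar\rho\|_{H^s}+\|u(t)-\bar u\|_{H^s}\le Ce^{-ct}.
\]
\end{thm}

\begin{rem}
The threshold $\gamma_*$ decreases from $\frac{21}5$ to $\frac83$ as $\alpha$ goes from $\frac34$ to $1$. The exponent $\gamma=3$, which is the value at $N=1$ of the kinetic pressure law $\gamma=1+\frac2N$, is covered for $\alpha\ge(1+\sqrt7)/4$.
\end{rem}

For the other pressure laws, the only possible singularity is vacuum at an early time. The next result also extends the criterion of \cite{CDS}, for $\gamma\geq1$, from $\alpha>\frac56$ to $\alpha>\frac34$.

\begin{thm}[General pressure]\label{thm2}
Let $N=1$, $\frac34<\alpha<1$ and $\gamma\ge1$, with data as in Theorem \ref{thm1}. If $\inf_{\T\times[0,T^*)}\rho>0$, then all the conclusions of Theorem \ref{thm1} hold. This is the case whenever $T^*>T_0$, where $T_0$ depends only on $\alpha,\gamma,\bar\rho$ and $E(0)$. There is $e_0=e_0(\alpha)>0$ such that $T_0=0$ if $E(0)\le e_0\bar\rho^3$.
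\end{thm}

In higher dimensions we obtain open sets of large data.

\begin{cor}\label{cor}
Let $\alpha,\gamma$ be as in Theorem \ref{thm1}, $N\ge2$, and $k>\frac N2+3$ an integer. Let $(\rho_0(x_1),u_0(x_1)e_1)$ be any planar data in $H^k$ with $\rho_0>0$, $\bar\rho=1$ and $\bar u=0$. Then $T^*=\infty$ for all data in a neighborhood of it in $H^k(\T^N)$.
\end{cor}

Our last result shows that the situation is different for $\alpha<\frac12$.

\begin{thm}[Blow-up]\label{thm3}
Let $N\ge1$, $0<\alpha<\frac12$ and $\gamma\ge1$. Let $0<\theta<1-2\alpha$, $0\le s<\frac32-2\alpha$ and $\epsilon_0>0$. There are smooth data on $\T^N$ with $\rho_0>0$ such that
\[
\|(\rho_0-1,u_0)\|_{C^\theta}+\|(\rho_0-1,u_0)\|_{H^s}\le\epsilon_0\qquad\text{and}\qquad T^*\le\epsilon_0 .
\]
\end{thm}

\begin{rem}
The index $\frac32-2\alpha$ is the value at $N=1$ of the small data threshold in \cite{CJ}.
\end{rem}

\begin{rem}
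These results do not settle the large data problem completely. We leave open the range $\frac12\le\alpha\le\frac34$, the formation of vacuum for $\gamma<\gamma_*$ (including $\gamma=1$), and general data for $N\ge2$ and $\alpha\ge\frac12$. In view of \cite{BH}, we do not expect $\gamma_*$ to be optimal. The damped system and the whole space, which are also considered in \cite{CTT}, are not treated here.
\end{rem}

\subsection{Elementary estimates}
Let $f_i$, $i\ge0$, be the inhomogeneous Littlewood-Paley blocks of $f$; see \cite{BCD}.

\begin{lem}\label{lemA}
Let $1<a<2$ and $1<\mu<a$. Then
\begin{align}
\|\cA_fg\|_{\cC^{\mu-a}}&\le C\|f\|_{C^{a-1}}\|g\|_{C^\mu},\label{A1}\\
\|\partial^k\cA_fg-\cA_f\partial^kg\|_{H^{-\alpha}}&\le C\|f\|_{C^\mu}\|g\|_{H^{k+a-1}}+C\|g\|_{C^\mu}\|f\|_{H^k},\label{A2}\\
\|\cA_fg\|_{H^{-\alpha}}&\le C\|f\|_{L^2}\|g\|_{C^2}.\label{A3}
\end{align}
\end{lem}

\begin{proof}
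Let $n=\max\{i,j\}$ and split the integral defining $\cA_{f_i}g_j$ at $|z|=2^{-n}$. In the inner part write $f_i(x+z)=f_i(x)+\delta_zf_i$ and use the evenness of the kernel. In the outer part bound $\delta_zg_j$ by $|z|\nabla g_j$ and use $a>1$. Bernstein's inequality gives
\[
\|\cA_{f_i}g_j\|_{L^q}\le C2^{j+(a-1)n}\|f_i\|_{L^{q_1}}\|g_j\|_{L^{q_2}},\qquad \tfrac1q=\tfrac1{q_1}+\tfrac1{q_2}.
\]
By the Leibniz rule, the commutator in \eqref{A2} obeys the same bound with the factor $2^{i+j+(k+a-2)n}$. If $|i-j|\ge3$, these terms have frequency of size $2^n$, and we sum first over the smaller index. The terms with $|i-j|\le2$ are absolutely summable in $L^\infty$ for \eqref{A1}, and in $L^2$ for \eqref{A2} and \eqref{A3}. For the last two estimates we put the factor of lower frequency in $L^\infty$ (in \eqref{A3}, always $g$) and use $H^{1-a}\subset H^{-\alpha}$.
\end{proof}

The decay $\|e^{-t\cL^a}f_j\|_{L^\infty}\le Ce^{-ct2^{aj}}\|f_j\|_{L^\infty}$, $j\ge1$, gives the usual Schauder estimate. On a time interval $[t_1,t_2]$ of length at most one,
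\begin{equation}\label{schauder}
\|U(t_2)\|_{\cC^\mu}\le C\|U(t_1)\|_{\cC^\mu}+C\sup_t\|(\partial_t+\cL^a)U\|_{\cC^{\mu-a}} .
\end{equation}
Finally, we will twice use the identity
\begin{equation}\label{swap}
\int_0^{2m}\delta_mF(y+n)\dd n=\int_0^m\delta_{2m}F(y+n)\dd n .
\end{equation}

\section{A priori estimates}

In Sections 3--5 we have $\frac32<a<2$, so that $b<\frac12<a-1$ and $\eta<\frac12$. Except in the proof of Corollary \ref{cor}, $N=1$. All estimates hold on $[0,T^*)$.

\subsection{The density}
The entropy controls $Q$ only where $\rho$ is not small. The following lemma needs nothing more.

\begin{lem}\label{lem:rho}
Let $\kappa=a-\frac32$, $\lambda>0$ and $\rho(x_1)\le\lambda$. Then, with $C=C(\alpha)$,
\begin{equation}\label{rhoH}
\rho(x)\le\lambda+C(E/\lambda)^{1/2}|x-x_1|^\kappa\qquad\text{for all }x.
\end{equation}
\end{lem}

\begin{proof}
We may assume $E>0$. Let $\mathcal O=\{\rho>\lambda\}$ and $\psi=-\partial_x\cL^{-a}(Q1_{\mathcal O})$. By Sobolev embedding,
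\[
[\psi]_\kappa\le C\|\psi\|_{\dot H^{a-1}}\le C\|Q1_{\mathcal O}\|_{L^2}\le C(E/\lambda)^{1/2}=:A .
\]
In $\mathcal O$ the function $\rho-\psi$ is smooth and $\cL^a(\rho-\psi)=0$. On $\R$ consider
\[
g(x)=\rho(x)-\lambda-\psi(x)+\psi(x_1)-A|x-x_1|^\kappa .
\]
It is nonpositive outside $\mathcal O$ and tends to $-\infty$ at infinity. A positive maximum would lie in $\mathcal O$, and there $\cL^ag>0$. But for $x\ne0$,
\[
\cL^a|x|^\kappa=2^a\frac{\Gamma(\frac{1+\kappa}2)\Gamma(\frac34)}{\Gamma(-\frac\kappa2)\Gamma(-\frac14)}|x|^{\kappa-a}>0,
\]
so $\cL^ag<0$ in $\mathcal O$. Hence $g\le0$.
\end{proof}

\begin{lem}\label{lem:decay}
We have $\rho\le R$, $E(t)\le E(0)e^{-ct}$, and $\rho\ge\bar\rho/2$ for $t\ge T_0$. The constants $R,c,T_0$ depend only on $\alpha,\gamma,\bar\rho,E(0)$, and $T_0=0$ if $E(0)\le e_0\bar\rho^3$. Moreover $\int_0^{T^*}D^\theta\dd t\le C$ for each $\theta\in(0,1]$.
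\end{lem}

\begin{proof}
The upper bound is \eqref{rhoH} with $\lambda=\bar\rho$. If $E\le e_0\bar\rho^3$ with $e_0$ small, then $\rho>\bar\rho/2$, since otherwise \eqref{rhoH} with $\lambda=\bar\rho/2$ would give $\max\rho<\bar\rho$.

Since $\alpha>\frac12$, \eqref{D} gives
\begin{equation}\label{DH}
\big[\rho^{\frac{\gamma+1}2}\big]_{\frac{a-1}2}\le CD^{1/2}.
\end{equation}
So there is $d_0>0$ such that $D\le d_0$ implies $\rho\ge\bar\rho/2$. In that case $\int(\rho Q^2+P)\dd x\le C\|\rho\|_{\dot H^\alpha}^2\le CD$. Also $\int\rho u^2\dd x\le C\cE(u)$, because the periodized kernel is bounded below and $\bar u=0$. Thus $E\le C(\cE(u)+D)$. If $D>d_0$, the same inequality follows from $E\le E(0)$. This proves the decay, and with it the existence of $T_0$. The last claim follows from $\int_n^{n+1}D\dd t\le E(n)$ and H\"older's inequality.
\end{proof}

From now until the proofs of the theorems we assume
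\begin{equation}\label{H}
\rho^\gamma\le C\rho^{\gamma_*}\quad\text{on }\T\times[0,T^*).
\end{equation}
This holds if $\gamma\ge\gamma_*$, because $\rho\le R$. It also holds for any $\gamma\ge1$ if $\inf\rho>0$.

\subsection{The velocities}

\begin{lem}\label{lem:u}
$\|u\|_{L^\infty}\le C$.
\end{lem}

\begin{proof}
We use De Giorgi's method. Let $l\ge\|u_0\|_{L^\infty}$ and $f=(u-l)_+$. By \eqref{ueq},
\begin{equation}\label{dg1}
\frac12\frac d{dt}\int\rho f^2\dd x+\cE(f)\le\int pf_x\dd x .
\end{equation}

\noindent\emph{Step 1: The pressure term.} We rewrite it so that it does not see the degeneracy of $\cE$. For $z>0$ let
\[
\lambda(x,z)=\min_{[x,x+z]}\rho,\qquad J(z)=\frac1z\int\lambda(x,z)^\gamma\,\delta_zf(x)\dd x .
\]
Then $J(0+)=\int pf_x\dd x$, and $J(z)=0$ for $z\ge1$. Frullani's formula gives
\[
\ln2\int pf_x\dd x=\int_0^1\big(J(z)-J(2z)\big)\frac{\dd z}z=\int_0^1\!\!\int B\,\delta_zf\dd x\,\frac{\dd z}{z^2},
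\]
where $B=\lambda(x,z)^\gamma-\frac12\lambda(x,2z)^\gamma-\frac12\lambda(x-z,2z)^\gamma$. Write $\lambda=\lambda(x,z)$ and $\lambda_1=\lambda(x-z,3z)$. By \eqref{DH},
\[
0\le B\le\lambda^\gamma-\lambda_1^\gamma\le2\lambda^\gamma\Big(1-(\lambda_1/\lambda)^{\frac{\gamma+1}2}\Big)\le C\lambda^\gamma\min\Big\{1,\big(Dz^{a-1}\lambda^{-\gamma-1}\big)^{1/2}\Big\}.
\]
Fix $\theta<1$ with
\[
\frac b{a-1}<\theta<\frac{2\gamma_*-3}{\gamma_*+1}.
\]
This is possible, since $b<a-1$ and the inequality between the outer terms reads $a^3+3a^2-6a-1>0$, which holds for $a\ge\frac32$. Put $\epsilon=2\gamma_*-3-\theta(\gamma_*+1)>0$. By \eqref{H}, $B^2\le CD^\theta z^{\theta(a-1)}\lambda^{3+\epsilon}$. Since $\lambda\le\rho(x)$ and $\lambda\le\rho(x+z)$, Young's inequality yields
\begin{equation}\label{dg2}
\int pf_x\dd x\le\frac12\cE(f)+C\int_0^1\!\!\int_{\delta_zf\ne0}z^{a-3}\frac{B^2}{\lambda^2}\dd x\dd z\le\frac12\cE(f)+CD^\theta\int_{u>l}\rho^{1+\epsilon}\dd x .
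\end{equation}
The $z$-integral converges because $\theta(a-1)>b$.

\noindent\emph{Step 2: Iteration.} Define
\[
A(l)=\int_0^{T^*}D^\theta\int_{u>l}\rho^{1+\epsilon}\dd x\dd t\le C .
\]
By \eqref{dg1} and \eqref{dg2},
\begin{equation}\label{dg3}
\sup_t\int\rho f^2\dd x+\int_0^{T^*}\cE(f)\dd t\le CA(l).
\end{equation}
Let $r>0$. By \eqref{rhoH}, every point with $\rho\ge r$ lies in an interval of length $cr^{3/(2\kappa)}$ on which $\rho\ge r/2$. The embedding $H^\alpha\subset L^\infty$ on that interval gives, for some $n=n(\alpha)$,
\[
F:=\sup_{\rho\ge r}f^2\le Cr^{-n}\Big(\cE(f)+\int\rho f^2\dd x\Big).
\]
For $j>0$, distinguishing $\rho<r$ from $\rho\ge r$, we have
\[
\rho^{1+\epsilon}1_{u>l+j}\le\big(r^\epsilon+R^\epsilon(F/j^2)^{1-\theta}\big)\rho f^2/j^2 .
\]
Multiply by $D^\theta$, integrate, and use \eqref{dg3}, Lemma \ref{lem:decay} and H\"older's inequality in time:
\[
A(l+j)\le Cr^\epsilon\frac{A(l)}{j^2}+Cr^{-n(1-\theta)}\Big(\frac{A(l)}{j^2}\Big)^{2-\theta}.
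\]
Optimizing in $r$ gives $A(l+j)\le C(A(l)/j^2)^{1+\epsilon'}$ for some $\epsilon'>0$. By Stampacchia's lemma \cite[Lemma II.B.1]{KS}, $A(l)=0$ for some finite $l$. Then $u\le l$ by \eqref{dg3}. The lower bound follows from the symmetry $(x,u)\mapsto(-x,-u)$.
\end{proof}

Next we show that $u$ is regular on the scale on which $\rho$ is almost constant. Fix $T<T^*$ and a number $W\ge1+\sup_{\T\times[0,T]}(|u|+|w|)$. Since $\rho-\bar\rho=-\partial_x\cL^{-a}Q$,
\begin{equation}\label{rhoW}
[\rho]_{a-1}\le CW .
\end{equation}
For a small $\delta>0$ define
\[
\ell(x,t)=\big(\delta\rho(x,t)/W\big)^{\frac1{a-1}}\le1 .
\]
Then $|\delta_z\rho(x)|\le\rho(x)/2$ for $|z|\le4\ell(x)$. From now on $\mu=a-\frac12>1$.

\begin{lem}\label{lem:grad}
There are $\delta$ and $C$, independent of $T$ and $W$, such that $\|u(x+\ell\,\cdot\,,t)\|_{C^\mu(-1,1)}\le C$ for all $x$ and all $t\le T$, where $\ell=\ell(x,t)$. Consequently,
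\begin{equation}\label{Lbu}
|\cL^bu(x)|\le C\ell^{-b},\qquad|\delta_z\cL^bu(x)|\le C\ell^{-b}(|z|/\ell)^{a-1}\quad\text{for }|z|\le\ell/2 .
\end{equation}
\end{lem}

\begin{proof}
Let $M<\infty$ be the supremum of these norms. Fix $(x_0,t_0)$ and put $\lambda=\rho(x_0,t_0)$, $\ell=\ell(x_0,t_0)$ and $\tau=\ell^a/\lambda$, so that $\tau/\ell=\delta/W$. Define
\[
(\tilde\rho,\tilde u)(x,t)=(\rho/\lambda,u)(x_0+\ell x,t_0+\tau t),\qquad t_1:=\max\{-1,-t_0/\tau\}\le t\le0 .
\]
These functions satisfy $\tilde\rho_t+\frac\delta W(\tilde\rho\tilde u)_x=0$ and
\begin{equation}\label{resc}
\tilde u_t+\cL^a\tilde u=\cA_{\tilde\rho-1}\tilde u-\frac\delta W\big(\tilde u\tilde u_x+h(\lambda\tilde\rho)_x\big).
\end{equation}
Take $\chi\in C_c^\infty(-2,2)$ with $\chi\geq0$ and $\chi=1$ on $[-1,1]$. By \eqref{rhoW}, $[\tilde\rho]_{a-1}\le C\delta$. The average $n(t)=\int\chi\tilde\rho/\int\chi$ therefore satisfies $|n(0)-1|\le C\delta$ and $|n'|\le C\delta(n+1)$. It follows that
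\[
|\tilde\rho(x,t)-1|\le C\delta(1+|x|)^{a-1}.
\]
In particular, the local scales are comparable to $\ell$ for $|x|\le4$. So $\|\tilde u\|_{C^\mu(-4,4)}\le CM$. By interpolation with Lemma \ref{lem:u}, $\|\tilde u\|_{C^1(-4,4)}\le CM^{1/\mu}$.

We apply \eqref{schauder} to $U=(1+t)\chi\tilde u$. Here $\|U(t_1)\|_{C^\mu}\le C\|u_0\|_{C^\mu}$, and the source must be estimated in $\cC^{\mu-a}=\cC^{-1/2}$.
\begin{itemize}
\item The terms $\chi\tilde u$, $[\cL^a,\chi]\tilde u$ and $\frac\delta W\chi\tilde u\tilde u_x$ are bounded in $L^\infty$ by $C+CM^{1/\mu}$.
\item The term $\chi h(\lambda\tilde\rho)_x$ is bounded in $\cC^{a-2}\subset\cC^{-1/2}$ by $C\lambda^{\gamma-1}\le C$.
\item Let $\chi_1\in C_c^\infty(-4,4)$ equal $1$ on $[-3,3]$. On the support of $\chi$, the function $\cA_{\tilde\rho-1}\tilde u$ differs from $\cA_{\chi_1(\tilde\rho-1)}(\chi_1\tilde u)$ by at most $C\delta\int_1^\infty z^{-2}\dd z$. By \eqref{A1}, this term contributes at most $C\delta(M+1)$.
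\end{itemize}
Taking the supremum over $(x_0,t_0)$ gives $M\le C(1+M^{1/\mu}+\delta M)$. Hence $M\le C$ for small $\delta$.

For \eqref{Lbu}, rescale to $\ell=1$ and use the integral formula for $\cL^b$. The function $u$ is bounded, and Lipschitz near $x$. The part of the kernel within distance $\frac12$ of the origin gives a $C^{1-b}$ function, and $1-b=a-1$. The rest of the kernel has bounded variation and gives a Lipschitz function.
\end{proof}

\begin{lem}\label{lem:w}
$\|w\|_{L^\infty}\le C$.
\end{lem}

\begin{proof}
Take $W=1+\sup_{\T\times[0,T]}(|u|+|w|)$. By \eqref{Lbu}, \eqref{H} and $\gamma_*>\frac a{a-1}$,
\[
|h'(\rho)\cL^bu|\le C\rho^{\gamma-\frac a{a-1}}W^{\frac b{a-1}}\le CW^{\frac b{a-1}} .
\]
At a maximum point of $w$ we have $\cL^bw\ge c(\max w-\int w\dd x)\ge0$, and $\int w\dd x=\int u\dd x$ is bounded. Also $h'(\rho)\ge c$ for $t\ge T_0$. So \eqref{weq} gives, for a.e.\ $t\le T$,
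\[
\frac d{dt}\max w\le CW^{\frac b{a-1}}-c\,1_{t\ge T_0}\Big(\max w-\int u\dd x\Big).
\]
The minimum is treated in the same way. Hence $W\le CW^{b/(a-1)}$ with $C$ independent of $T$. Since $b<a-1$, the lemma follows.
\end{proof}

\section{Global regularity for large data: absence of vacuum}

We now fix $W$ independently of $T$, so that $\ell=c\rho^{1/(a-1)}$. By \eqref{gstar} and \eqref{H},
\begin{equation}\label{key}
h'(\rho)\,\ell^{-b}\le C(\rho\ell)^\eta .
\end{equation}
This inequality determines $\gamma_*$. Let $m(x,x')=|\int_x^{x'}\rho|$ be the mass between two points.

\begin{lem}[H\"older estimate in the mass variable]\label{lem:mass}
There are $K_0\geq1$ and $C_0$ such that
\[
|w(x,t)-w(x',t)|\le K(t)\,m(x,x')^\eta,\qquad K(t)=K_0e^{C_0t}.
\]
\end{lem}

\begin{proof}
Choose $K_0$ so that the inequality is strict at $t=0$ for $x\ne x'$. On compact subintervals of $[0,T^*)$ it is strict for small $m$, as $w$ is Lipschitz in the mass variable, and for large $m$, as $w$ is bounded. So if it fails, there is a first time and a pair $x^+\ne x^-$ with
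\[
[w]=Km^\eta,\qquad\text{where}\quad[f]:=f(x^+)-f(x^-),\quad m=m(x^+,x^-).
\]
The mass between two particles is constant. By \eqref{weq},
\[
C_0Km^\eta\le[h'\cL^bu]-[h'\cL^bw].
\]
It suffices to bound the right side by $CKm^\eta$, with $C$ independent of $C_0$.

Put $m_\pm=(\rho\ell)(x^\pm)\le C$. With $n=m(x^+,x^++z)$ we have
\[
\delta_zw(x^+)\le K\big((m+n)^\eta-m^\eta\big)\le Km^\eta(n/m)^{a-1},
\]
and similarly for $-\delta_zw(x^-)$. We use this for $|z|\le\ell(x^\pm)$, where $n\le2\rho(x^\pm)|z|$, and Lemma \ref{lem:w} for larger $z$. Since $a-1>b$, \eqref{key} gives
\begin{equation}\label{oneside}
\mp(h'\cL^bw)(x^\pm)\le Cm_\pm^\eta\Big(Km^\eta(m_\pm/m)^{a-1}+1\Big).
\end{equation}
Let $d=|x^+-x^-|$, and let $\rho,\ell$ now denote the larger of their values at the two points.

\noindent\emph{Case 1: $d\ge\ell/2$.} Then $m\ge\rho\ell/4\ge m_\pm/4$. So \eqref{oneside} gives $-[h'\cL^bw]\le CKm^\eta$. By \eqref{Lbu} and \eqref{key}, $|h'\cL^bu|(x^\pm)\le Cm_\pm^\eta\le Cm^\eta$.

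\noindent\emph{Case 2: $d<\ell/2$.} The two densities are now comparable, and $m/m_\pm$ is comparable to $d/\ell$. By \eqref{rhoW}, $|[h']|\le Ch'(\rho)(d/\ell)^{a-1}$. Using \eqref{Lbu}, \eqref{key} and $\eta<a-1$, we get
\[
|[h'\cL^bu]|\le C(\rho\ell)^\eta(d/\ell)^{a-1}\le Cm^\eta .
\]
Let $h'_{\min}$ be the smaller value of $h'$ at the two points. Then
\[
-[h'\cL^bw]\le-h'_{\min}[\cL^bw]+|[h']|\max\{-\cL^bw(x^+),\,\cL^bw(x^-)\}.
\]
By \eqref{oneside}, the last term is at most
\[
Cm_+^\eta\big(Km^\eta+(m/m_+)^{a-1}\big)\le CKm^\eta .
\]
For the first term let $m_z=m(x^++z,x^-+z)$. By \eqref{rhoW}, $m_z\le m(1+C(|z|/\ell)^{a-1})$. Also $m_z\le Rd\le Cm/\rho$. We use the first bound for $|z|\le\ell$ and the second for $|z|>\ell$:
\[
-[\cL^bw]\le K\int_\R\phi_b(z)(m_z^\eta-m^\eta)_+\dd z\le CKm^\eta\ell^{-b}\rho^{-\eta}.
\]
After multiplication by $h'_{\min}$, this is at most $CKm^\eta$ by \eqref{key}.
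\end{proof}

\begin{lem}[Lower bound on the density]\label{lem:vac}
$\inf_{\T\times[0,T^*)}\rho>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:decay} we need only consider $t\le T_0$. Let $K=K(T_0)$. In the mass coordinate, Lemma \ref{lem:mass} reads $|\delta_mw|\le Km^\eta$. Moreover $X_t=w-Q$, and a change of variables in \eqref{Q} gives
\begin{equation}\label{QL}
Q(y)=\frac{c_a}a\int_0^\infty\Big(\big(X(y+n)-X(y)\big)^{-a}-\big(X(y)-X(y-n)\big)^{-a}\Big)\dd n .
\end{equation}
The principal values in $x$ and in $y$ agree because $a<2$.

Let $\nu=a^2/(1+a)<2$ and $V_0>\max(1/\rho_0)$. For a large constant $A$ define
\[
V(t)=V_0\exp(4KA^{1/a}t),\qquad r=AV^am^\nu,\qquad\omega(m,t)=Vm\Big(1+\frac1{1+r}\Big).
\]
Then $Vm\le\omega\le2Vm$, and
\begin{equation}\label{omt}
\partial_t\omega=V'm\Big(1+\frac1{1+r}-\frac{ar}{(1+r)^2}\Big)\ge\frac12V'm=2Kr^{1/a}m^\eta .
\end{equation}
We claim that $\delta_mX\le\omega(m,t)$ for all $m>0$. Letting $m\to0$ then gives $1/\rho\le2V(t)$, which proves the lemma.

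The quotient $\delta_mX/\omega$ extends continuously to $m=0$ as $X_y/2V$. It is less than $1$ at $t=0$, and also for large $m$ since $\delta_mX\le m/\bar\rho+1$. Suppose that its maximum reaches $1$ at a first time. This cannot occur at $m=0$. Indeed, if $X_y(y)=2V$, then
\[
X(y+m/2)-X(y-m/2)=2Vm+O(m^3)>\omega(m)
\]
for small $m$, because $\nu<2$. So $\delta_mX(y)=\omega(m)$ for some $y$ and some $m>0$. At this pair,
\begin{equation}\label{touch}
\partial_t\omega\le\delta_mw(y)-\delta_mQ(y)\le Km^\eta-\delta_mQ(y).
\end{equation}

Let $g(n)=\omega(m)-\delta_mX(y+n)\ge0$. For $n>0$,
\[
\delta_nX(y+m)=\delta_nX(y)-g(n),\qquad\delta_nX(y+m-n)=\delta_nX(y-n)+g(-n).
\]
So both terms in \eqref{QL} increase when $y$ is replaced by $y+m$. We keep only the first term, for $n\le2m$, where $\delta_nX\le4Vm$. By convexity and \eqref{swap},
\[
\delta_mQ(y)\ge c_a(4Vm)^{-1-a}\int_0^{2m}g(n)\dd n\ge c(Vm)^{-1-a}\,m\big(2\omega(m)-\omega(2m)\big)\ge0 .
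\]
If $r>1$, then \eqref{omt} contradicts \eqref{touch}. If $r\le1$, then $2\omega(m)-\omega(2m)\ge cVmr$. Hence
\[
\delta_mQ(y)\ge cAm^{1-a+\nu}=cAm^\eta,
\]
with $c=c(\alpha)$. This contradicts \eqref{touch} once $A>K/c$.
\end{proof}

\section{Long time behavior}

By Lemma \ref{lem:vac}, $\ell$ is bounded below on $[0,T^*)$. So Lemma \ref{lem:grad} and \eqref{rhoW} bound $u$ in $C^\mu$, and $\cL^bu$ and $h'(\rho)$ in $C^{a-1}$, uniformly in time.

\begin{lem}\label{lem:holder}
$\|\rho\|_{C^\mu}+\|u\|_{C^\mu}\le C$.
\end{lem}

\begin{proof}
Since $\rho-\bar\rho=-\partial_x\cL^{-a}(w-u)$, it suffices to prove $[w]_{1/2}\le K$ for a large constant $K$. Otherwise there is a first time and a pair $x^\pm$, at distance $d>0$, with $[w]=Kd^{1/2}$. Here $[\,\cdot\,]$ is as in the proof of Lemma \ref{lem:mass}. Lemma \ref{lem:w} gives $d\le CK^{-2}$.

At that time $\|\cL^bw\|_{L^\infty}\le CK$, because $b<\frac12$. In the formula
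\[
[\cL^bw]=\int_\R\phi_b(z)\big(Kd^{1/2}-[w(\cdot+z)]\big)\dd z
\]
the integrand is nonnegative. Restricting to $0<z<2d$ and using \eqref{swap}, we get $[\cL^bw]\ge cKd^{1/2-b}$. Along the two particle paths $|d'|\le Cd$. Therefore, by \eqref{weq},
\[
0\le\frac d{dt}\big([w]-Kd^{1/2}\big)\le-cKd^{1/2-b}+CKd^{a-1}+CKd^{1/2}.
\]
Since $a-1>\frac12$, the right side is negative for large $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Under the hypotheses of Theorem \ref{thm1}, or the hypothesis $\inf\rho>0$ of Theorem \ref{thm2}, condition \eqref{H} holds. So all the preceding lemmas apply. Fix $1<\mu'<\mu$. Interpolating between Lemmas \ref{lem:decay} and \ref{lem:holder} gives
\[
\varepsilon(t):=\|(\rho-\bar\rho,u)\|_{C^{\mu'}}\le Ce^{-ct}.
\]
Define
\[
E_k=\int\big(\rho|\partial^ku|^2+h'(\rho)|\partial^k\rho|^2\big)\dd x,\qquad Y=\|\partial^ku\|_{H^\alpha}.
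\]
Then $E_k$ is comparable to $\|(\rho-\bar\rho,u)\|_{H^k}^2$, and $\cE(\partial^ku)\ge cY^2$.

Apply $\partial^k$ to \eqref{eq1} and \eqref{ueq}, and test with $h'(\rho)\partial^k\rho$ and $\rho\,\partial^ku$ respectively. The local terms form a symmetric hyperbolic system, and the Moser inequalities bound their contribution by $C\varepsilon E_k$. The term $\cA_\rho\partial^ku$ contributes $-\cE(\partial^ku)$. The remaining commutator is estimated by \eqref{A2} with $f=\rho-\bar\rho$, together with $\|\rho\,\partial^ku\|_{H^\alpha}\le CY$. With $\vartheta=(a-1)/\alpha<1$ we obtain
\[
E_k'+cY^2\le C\varepsilon E_k+C\varepsilon Y\big(E_k^{1/2}+E_k^{(1-\vartheta)/2}Y^\vartheta\big).
\]
Young's inequality gives $E_k'\le C\varepsilon E_k$. Hence $E_k$ is bounded, and $T^*=\infty$ by Proposition \ref{prop}. The decay in $H^s$ follows by interpolation with Lemma \ref{lem:decay}. The statements about $T_0$ in Theorem \ref{thm2} follow from Lemma \ref{lem:decay}.
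\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On functions of $x_1$, the operator $\cL^a$ acts as its one-dimensional counterpart. So Theorem \ref{thm1} gives a global planar solution $(\rho,u)$. Choose $T$ such that $\|(\rho-1,u)(T)\|_{H^{k-1}}$ is less than half of the smallness threshold in Proposition \ref{prop}.

Let $(\rho',u')$ be the solution with nearby data. As long as $t\le T$ and the two solutions differ by at most $\frac12\inf\rho$ in $C^2$, their $H^k$ norms are bounded. Write
\[
\cA_{\rho'}u'-\cA_\rho u=\cA_{\rho'}(u'-u)+\cA_{\rho'-\rho}u ,
\]
and test the equations for the differences with $h'(\rho')(\rho'-\rho)$ and $\rho'(u'-u)$. The first term above is dissipative, and by \eqref{A3} it absorbs the $H^\alpha$ norm arising from the second. So the $L^2$ distance between the solutions is at most $C(T)$ times its initial value. By interpolation, the distance is small in $H^{k-1}\subset C^2$. A continuity argument extends this to all of $[0,T]$. The small data statement of Proposition \ref{prop} then applies at time $T$.
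\end{proof}

\section{Finite time blow-up}

In this section $0<a<1$, and constants depend only on $\alpha$, $\gamma$ and a fixed bump function. Planar data give planar solutions by uniqueness, so it suffices to prove Theorem \ref{thm3} for $N=1$. No $L^\infty$ bound on the solution is available. Instead we apply the maximum principle to a potential whose critical points can only occur at states near equilibrium. The weighted combination of a conserved quantity with the entropy that we use was suggested by the $a$-contraction theory of Kang and Vasseur \cite{KV}.

We take $\bar\rho=1$ and work in the mass coordinate. Put $c_0=\sqrt\gamma$ and
\begin{gather*}
\sigma=1-\frac1\rho,\qquad z_\pm=w\pm c_0\sigma,\\
\cN=p-1-\gamma\sigma,\qquad e=\frac{w^2}2+\int_0^\sigma\big((1-\sigma')^{-\gamma}-1\big)\dd\sigma' .
\end{gather*}
Since $p=(1-\sigma)^{-\gamma}$, we have $\cN\ge\max\{\sigma,0\}^2$. The equations $\sigma_t+(w-Q)_y=0$ and $w_t+p_y=0$ give
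\begin{equation}\label{cons}
\partial_tz_\pm+\partial_y\big(\pm c_0z_\pm+\cN\mp c_0Q\big)=0,\qquad e_t+\big((p-1)w\big)_y=(p-1)Q_y .
\end{equation}

\begin{lem}\label{lem:alg}
There are $\zeta,C>0$ with the following property, for either choice of sign. If $\pm z_\pm+\zeta e=r\in[0,1/\zeta]$, then
\[
\pm c_0z_\pm+\cN\pm\zeta(p-1)w\le Cr .
\]
\end{lem}

\begin{proof}
By the symmetry $w\mapsto-w$ we may take the upper sign. The left side then equals $c_0r+\Theta$, where $\Theta=\cN+\zeta((p-1)w-c_0e)$. Let $z=(z_+,z_-)$ and $B=(\gamma+1)/8$. Taylor expansion gives
\begin{gather*}
e=\tfrac14|z|^2+O(|z|^3),\qquad\cN=B(z_+-z_-)^2+O(|z|^3),\\
(p-1)w-c_0e=-\tfrac{c_0}2z_-^2+\tfrac B3z_+^3+O(|z_-||z|^2+|z|^4).
\end{gather*}
By convexity, $e\ge c\min\{|z|,|z|^2\}$. Hence, for large $\zeta$, the constraint forces $\xi=(\xi_1,\xi_2):=\zeta z$ to be bounded independently of $\zeta$. In terms of $\xi$, and for large $\zeta$,
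\begin{align*}
\zeta^2\Theta&=B\xi_1^2\big(1+\tfrac13\xi_1\big)-\tfrac{c_0}2\zeta\xi_2^2+O\big(|\xi_1\xi_2|+\xi_2^2+\xi_1^2/\zeta\big)\\
&\le\tfrac B3\xi_1^2\big(\xi_1+\tfrac{13}4\big)-\tfrac{c_0}4\zeta\xi_2^2 .
\end{align*}
If $\xi_1\le-\frac{13}4$, then $\Theta\le0$. Otherwise $1+\xi_1/4\ge\frac3{16}$, and the constraint
\[
\xi_1(1+\xi_1/4)+\xi_2^2/4=\zeta r+O(|\xi|^3/\zeta)
\]
gives $|\xi_1|\le C(\xi_2^2+\zeta r)$, with $C$ independent of $\zeta$. Thus $\zeta^2\Theta\le C\zeta r$ once $\zeta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: The data.} Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\max\chi=1$. For small $\epsilon,L>0$ and $y\in[0,1]$, let
\[
\sigma_0(y)=\epsilon\chi'(y/L),\qquad w_0=c_0\sigma_0 .
\]
This determines a smooth $\rho_0>0$ of mass one, and then $u_0=w_0-Q_0$. As functions of $x$, both $\rho_0-1$ and $w_0$ have the form $\epsilon f(x/L)$, with $f$ in a bounded subset of $C_c^\infty$. The map $\rho_0\mapsto Q_0$ has negative order. So the two norms in the theorem are $O(\epsilon L^{-\theta})$ and $O(\epsilon L^{1/2-s})$.

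Take $\epsilon=L^{1-a-\beta}$ with $\beta>0$ small, and let $L\to0$. Then these norms tend to zero, and so do
\[
\epsilon,\qquad\vartheta:=L^{1-a}/\epsilon,\qquad T:=16c_0L/\epsilon .
\]
Assume that $T^*>T$. We will reach a contradiction for small $L$. By \eqref{bal}, the quantity $E_w(t)=\int e\dd y$ satisfies $E_w'=-D$, so that
\begin{equation}\label{small}
\sup_{t\leq T}E_w+\int_0^TD\dd t\le C\epsilon^2L .
\end{equation}
By \eqref{cons}, there are periodic potentials $Z_\pm$ with $\partial_yZ_\pm=z_\pm$ and
\begin{equation}\label{Z}
(\partial_t\pm c_0\partial_y)Z_\pm=-\cN\pm c_0Q,\qquad Z_+(y,0)=2c_0\epsilon L\chi(y/L),\qquad Z_-(y,0)=0 .
\end{equation}
Let $S=(Z_+-Z_-)/2c_0$, so that $S_y=\sigma$ and $S_x=\rho-1$.

\noindent\emph{Step 2: The nonlocal terms.} Let $G=\rho^{(\gamma+1)/2}-1$. Since $\bar\rho=1$,
\[
\int G^2\dd x\le C\int(p-1)(\rho-1)\dd x\le CD .
\]
By \eqref{D} and the fractional Hardy inequality, which holds because $a<1$,
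\begin{equation}\label{hardy}
\int_{|z|<1}G(x+z)^2|z|^{-a}\dd z\le C\|G\|_{H^\alpha}^2\le CD\qquad\text{for all }x .
\end{equation}
For any arc $I\subset\T$ we claim that
\begin{equation}\label{arc}
\Big|\int_I(p-1)\cL^a\rho\dd x\Big|\le CD .
\end{equation}
Write the left side as a double integral. After symmetrization, the pairs in $I\times I$ contribute a number between $0$ and $D$. For $(x,x')\in I\times I^c$ we use
\[
|p(x)-1|\,|\rho(x)-\rho(x')|\le C\big(G(x)^2+G(x')^2\big).
\]
These pairs contribute at most $C\int G^2\operatorname{dist}(x,\partial I)^{-a}\dd x$. So \eqref{arc} follows from \eqref{hardy}.

Next, split the integral in \eqref{Q} at $z=L$. For $z<L$ use $|\rho-1|\le|G|$ and \eqref{hardy}. For $z>L$ integrate by parts, using $S_x=\rho-1$. This gives
\[
\|Q\|_{L^\infty}\le CL^{\frac{1-a}2}D^{1/2}+CL^{-a}\|S\|_{L^\infty}.
\]
By \eqref{small}, the number $\Delta:=\epsilon^2L+\int_0^T\|Q\|_{L^\infty}\dd t$ therefore satisfies
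\begin{equation}\label{Delta}
\Delta\le C(\epsilon+\vartheta^{1/2})\epsilon L+C\vartheta\sup_{t\le T}\|S\|_{L^\infty}.
\end{equation}

\noindent\emph{Step 3: The extrema of $Z_\pm$ barely decrease.} Define the periodic function
\[
H(y,t)=\int_0^y(e-E_w)\dd y'-\int_0^t\big((p-1)w\big)(0,t')\dd t' .
\]
We have $Q_y\dd y=-\cL^a\rho\dd x$. So \eqref{cons} and \eqref{arc} give $H_t=-(p-1)w+O(D)$. At a spatial extremum of $H$ we have $e=E_w$, which is small, and hence $|(p-1)w|\le CE_w$. By \eqref{small}, $|H|\le C\epsilon^2L$ on $[0,T]$.

At a spatial extremum of $Z_\pm\pm\zeta H$ we have $\pm z_\pm+\zeta e=\zeta E_w$. There, \eqref{Z} and Lemma \ref{lem:alg} give
\[
\partial_t(Z_\pm\pm\zeta H)\ge-C\big(E_w+|Q|+D\big).
\]
This applies to both the maximum and the minimum. Integrating in time, we obtain for $t\le T$
\begin{equation}\label{ext}
\min_yZ_\pm\ge-C\Delta,\qquad\max_yZ_+\ge2c_0\epsilon L-C\Delta .
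\end{equation}
On the other hand, $\cN\ge0$ and \eqref{Z} give
\begin{equation}\label{up}
Z_\pm(y\pm c_0t,t)\le Z_\pm(y,0)+c_0\Delta .
\end{equation}
Hence $|Z_-|\le C\Delta$ and $|S|\le\epsilon L+C\Delta$. Inserting this in \eqref{Delta} shows that $\Delta=o(\epsilon L)$.

\noindent\emph{Step 4: The contradiction.} Let $I_t=[c_0t,c_0t+L]$. By \eqref{ext} and \eqref{up}, $|Z_+|\le C\Delta$ outside $I_t$ and at its endpoints, while $Z_+\ge2c_0\epsilon L-C\Delta$ at some point of $I_t$. So $S$ increases by at least $\epsilon L/2$ across a subinterval of $I_t$. By the Cauchy-Schwarz inequality,
\[
\int_{I_t}\cN\dd y\ge\int_{I_t}\max\{\sigma,0\}^2\dd y\ge\frac14\epsilon^2L .
\]
Integrate \eqref{Z} over $I_t$ and over $[0,T]$, and use \eqref{ext}:
\[
-C\Delta L\le\int_{I_T}Z_+(y,T)\dd y\le2c_0\epsilon L^2-\frac14T\epsilon^2L+c_0\Delta L=-2c_0\epsilon L^2+c_0\Delta L .
\]
This is impossible, since $\Delta=o(\epsilon L)$. Hence $T^*\le T$ for all small $L$.
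\end{proof}

\end{document}
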